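\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\pv}[1]{\mathbf{#1}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\title[Quiver presentations over the integers]{The monoid algebras whose quiver presentations are defined over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

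\begin{document}

\begin{abstract}
Steinberg proved that the integral algebra of a band, or of an $\mathscr R$-trivial semigroup, is a path algebra modulo an admissible ideal whenever it has an identity. We determine how far this extends. It holds for every semigroup in $\pv{DA}$ that does not have a certain six-element semigroup as a divisor, and this class is optimal. Exactly three pseudovarieties of monoids are maximal for the property. The same is true up to Morita equivalence, and for monoids with nontrivial subgroups over suitable rings of algebraic numbers. We also give a necessary and sufficient condition for an arbitrary finite monoid. For bands, we compute the module of relations and all $\Ext$ groups between simple modules from a finite chain complex.
\end{abstract}
\maketitle

\section{Introduction}

Much of the current interest in algebras of finite semigroups goes back to work on random walks by Bidigare, Hanlon and Rockmore~\cite{BHR} and by Brown~\cite{Brown}. The semigroups arising there are bands, that is, they consist of idempotents. Saliola~\cite{Saliola} found the quiver of a left regular band algebra. Margolis and Steinberg did the same for a class containing all bands and all $\mathscr R$-trivial monoids~\cite{DO}, and later for the monoids in which no two distinct idempotents are $\mathscr R$-equivalent~\cite{ER}.

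In many of these cases the quiver does not depend on the field. Call a semigroup $S$ \emph{connected} if $\ZZ S$ has an identity. Steinberg~\cite{bands} proved that the integral algebra of a connected band is a \emph{bound quiver algebra}, that is, it has the form $\ZZ Q/I$ with $Q$ a quiver and $I$ an admissible ideal. Thus one presentation serves for all fields. He subsequently proved the same for connected $\mathscr R$-trivial semigroups~\cite{Rtriv}. Neither class contains the other.

The natural candidate for a common generalization is the class $\pv{DA}$ of finite semigroups whose regular $\mathscr J$-classes consist of idempotents. Indeed, a monoid lies in $\pv{DA}$ exactly when its algebra is split basic over every field~\cite{AMSV}. This candidate fails. Let $T=\{a_0,a_1,b_0,b_1,c_0,c_1\}$, with indices taken modulo $2$ and multiplication
\begin{equation}\label{eq:T}
a_ia_j=a_j,\qquad b_ib_j=b_i,\qquad a_ib_j=c_{i+j},\qquad a_ic_j=c_j=c_jb_i,
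\end{equation}
all other products being $c_0$. Then $T\in\pv{DA}$, but the quiver of the monoid $T^1$ obtained by adjoining an identity has an extra arrow in characteristic $2$. Our first theorem says that $T$ is the only obstruction.

\begin{theorema}
Let $S\in\pv{DA}$ be connected, and suppose that $T$ does not divide $S$. Then $\ZZ S\cong\ZZ Q(S)/I$ for an explicit quiver $Q(S)$ and an admissible ideal $I$. Hence $kS\cong kQ(S)/(k\otimes I)$ for every commutative ring $k$.

Moreover, for any finite semigroup $S$, the ring $\ZZ U^1$ is a bound quiver algebra for every divisor $U$ of $S$ if and only if $S\in\pv{DA}$ and $T$ does not divide $S$.
\end{theorema}

Since $T$ is neither a band nor $\mathscr R$-trivial, Theorem~A contains the presentation theorems of both~\cite{bands} and~\cite{Rtriv}.

To go beyond $\pv{DA}$ one must allow Morita equivalence, and to allow subgroups one must enlarge $\ZZ$. For a finite monoid $M$ put $k_M=\overline{\ZZ}[1/n]$, where $\overline\ZZ$ is the ring of algebraic integers and $n$ is the product of the orders of the maximal subgroups. A presentation over $k_M$ specializes to every algebraically closed field whose characteristic does not divide $n$. Let $\pv R$ and $\pv L$ denote the classes of $\mathscr R$-trivial and $\mathscr L$-trivial monoids. Let $\pv{ER}$ (respectively, $\pv{EL}$) consist of the monoids in which no two distinct idempotents are $\mathscr R$-equivalent (respectively, $\mathscr L$-equivalent), and let $\pv O$ consist of those whose idempotents form a submonoid.

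\begin{theoremb}
Let $\pv V$ be a pseudovariety of finite monoids.
\begin{enumerate}
\item $\ZZ M$ is a bound quiver algebra for all $M\in\pv V$ if and only if $\pv V$ is contained in one of $\pv R$, $\pv L$, $\pv{DA}\cap\pv O$.
\item $\ZZ M$ is Morita equivalent to a bound quiver algebra for all $M\in\pv V$ if and only if $\pv V$ is aperiodic and is contained in one of $\pv{ER}$, $\pv{EL}$, $\pv O$.
\item $k_MM$ is Morita equivalent to a bound quiver algebra over $k_M$ for all $M\in\pv V$ if and only if $\pv V$ is contained in one of $\pv{ER}$, $\pv{EL}$, $\pv O$.
\end{enumerate}
\end{theoremb}

Both theorems rest on a criterion for a single monoid. In Section~\ref{s:monoids} we attach abelian groups $C(X)$ and $D(Y,X)$ to the regular $\mathscr J$-classes $X,Y$ of $M$. Their presentations are obtained from the multiplication table.

\begin{theoremc}
Let $M$ be a finite monoid. Then $\ZZ M$ is Morita equivalent to a bound quiver algebra if and only if $M$ is aperiodic and all the groups $C(X)$ and $D(Y,X)$ are torsion-free. It is a bound quiver algebra if and only if, in addition, $M\in\pv{DA}$.
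\end{theoremc}

Every finite abelian group occurs as some $D(Y,X)$ with $M\in\pv{DA}$. We know of no earlier example of a monoid in $\pv{DA}$ whose quiver depends on the characteristic.

The strategy of proving that $\cJ/\cJ^2$ is free for a suitable nilpotent ideal $\cJ$, and then running Gabriel's argument integrally, is taken from~\cite{bands}. Over fields, the quivers of monoids in $\pv{DA}$ and $\pv{ER}$ are known from~\cite{DO,ER}, and the equivalence relation of Section~\ref{s:integral} is modeled on those in~\cite{DO,ER,Rtriv}. We do not obtain closed formulas for generators of $I$. For an arbitrary band, however, the last section computes the module of relations $I/(IJ+JI)$, where $J$ is the arrow ideal, and all $\Ext$ groups between simple modules. The latter extends the computation for left regular bands in~\cite{MSS}.

\section{Finite monoids}\label{s:monoids}

All semigroups are finite. A \emph{divisor} of $S$ is a quotient of a subsemigroup of $S$, and $S^1$ always denotes $S$ with a new identity adjoined. A \emph{pseudovariety} of monoids is a class closed under finite direct products, submonoids and quotients. A monoid is \emph{aperiodic} if its subgroups are trivial. It is standard that the classes named in the introduction are pseudovarieties, that $\pv{DA}\cap\pv{ER}=\pv R$, and that $\pv{DA}\cap\pv{EL}=\pv L$. See~\cite{Almeida,repbook} for these facts and for Green's relations.

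Fix a monoid $M$. Let $\Lambda$ be its set of regular $\mathscr J$-classes, with $X\leq Y$ when $MXM\subseteq MYM$. Choose an idempotent $f_X$ in each $X\in\Lambda$. By stability, the $\mathscr R$-class and $\mathscr L$-class of $f_X$ are
\[R_X=f_XM\cap X,\qquad L_X=Mf_X\cap X,\]
and its maximal subgroup is $G_X=f_XMf_X\cap X$.

For $a\in\ZZ f_XM$ and $b\in\ZZ Mf_X$, let $\langle a,b\rangle$ be the coefficient of $f_X$ in $ab$. Then
\[\langle am,b\rangle=\langle a,mb\rangle\quad(m\in M),\qquad \langle ga,b\rangle=\langle a,bg\rangle\quad(g\in G_X).\]
Let $P_X$ be the $R_X\times L_X$ matrix whose $(a,b)$-entry is $1$ if $ab=f_X$ and $0$ otherwise. It is the sandwich matrix of $X$ written in the regular representation of $G_X$, and it has no zero row or column. The matrix of the form $\langle\ ,\ \rangle$ is $P_X$ bordered by zeros. By the Rees theorem, $M\in\pv{DA}$ if and only if every entry of every $P_X$ is $1$.

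Let $N'_X\subseteq\ZZ f_XM$ and $N_X\subseteq\ZZ Mf_X$ be the left and right radicals of the form. Thus $N'_X$ is spanned by $f_XM\setminus R_X$ together with the left kernel of $P_X$, and dually for $N_X$. The quotients
\[V_X=\ZZ Mf_X/N_X,\qquad W_X=\ZZ f_XM/N'_X\]
are free abelian of rank $\rk P_X$. The first is an $M$-$G_X$-bimodule and the second a $G_X$-$M$-bimodule. Define
\[C(X)=\coker P_X,\qquad D(Y,X)=\ZZ[f_YMf_X]/N'_YN_X.\]
Note that $D(Y,X)$ is a $G_Y$-$G_X$-bimodule. We call a prime $p$ \emph{exceptional} for $M$ if some $C(X)$ or some $D(Y,X)$ has an element of order $p$.

\begin{Example}\label{e:TH}
Let $H$ be a finite abelian group. Define $T_H=\{a_i,b_i,c_i\mid i\in H\}$ by the rules~\eqref{eq:T}, with all other products equal to $c_0$. Associativity is easily checked, and $T=T_{\ZZ/2}$. The regular $\mathscr J$-classes of $M=T_H^1$ are $\{1\}$, $Y=\{a_i\}$, $X=\{b_i\}$ and $\{c_0\}$, so $M\in\pv{DA}$.

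Take $f_Y=a_0$ and $f_X=b_0$. Then $f_YMf_X=\{c_i\mid i\in H\}$. The module $N'_Y$ is spanned by the $c_i$ and the $a_i-a_0$, and $N_X$ by the $c_j$ and the $b_j-b_0$. So $N'_YN_X$ is spanned by $c_0$ and the elements
\[(a_i-a_0)(b_j-b_0)=c_{i+j}-c_i-c_j+c_0.\]
Therefore $D(Y,X)\cong H$, and every prime dividing $|H|$ is exceptional.
\end{Example}

\section{Monoid algebras}

A \emph{splitting ring} for $M$ is a B\'ezout domain $k$ of characteristic $0$ such that each $kG_X$ is a direct product of matrix algebras over $k$. We use only that finitely generated torsion-free modules over a B\'ezout domain are free. If $M$ is aperiodic, then $\ZZ$ is a splitting ring, and the reader interested in that case may take $k=\ZZ$, $\Theta=\Lambda$ and $\eta_X=f_X$ below.

The ring $k_M$ is always a splitting ring. Indeed, it is a localization of the B\'ezout domain $\overline\ZZ$, so each irreducible representation of $G_X$ over $\overline{\mathbb Q}$ has an invariant free lattice over it. Fourier inversion then expresses the matrix units as elements of $k_MG_X$.

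Fix a splitting ring $k$ with fraction field $F_0$, and put $A=kM$. Let $\Theta$ index the matrix factors of all the $kG_X$. For a factor $\theta$ of $kG_X$, write $X(\theta)=X$, let $d_\theta$ be its matrix size, and let $\eta_\theta\in kG_X$ be a diagonal matrix unit in it. Put
\[V_\theta=(k\otimes V_X)\eta_\theta,\qquad W_\theta=\eta_\theta(k\otimes W_X).\]
These are $A$-modules that are free over $k$. We recall the description of the simple modules~\cite[Chapter~5]{repbook}.

\begin{Thm}[Clifford--Munn--Ponizovski\u\i]\label{t:cmp}
Over a field $F$, the simple $FM$-modules are parametrized by the pairs consisting of $X\in\Lambda$ and a simple $FG_X$-module. If $F$ is a $k$-algebra, then they are absolutely simple and are indexed by $\Theta$. The one indexed by $\theta$ is the quotient of $FM\eta_\theta$ by the right radical of the form $\langle\ ,\ \rangle\colon\eta_\theta FM\times FM\eta_\theta\to F$.
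\end{Thm}

In particular, the simple $F_0M$-modules are the $F_0\otimes V_\theta$. Let $n_\theta(F)$ be the dimension of the simple $FM$-module indexed by $\theta$. It is the rank over $F$ of a fixed matrix with entries in $k$. Hence
\begin{equation}\label{eq:ranks}
n_\theta(F)\leq n_\theta(F_0),\qquad \rk_FP_X=\sum_{X(\theta)=X}d_\theta\, n_\theta(F).
\end{equation}

\begin{Prop}\label{p:top}
Suppose that each $k\otimes C(X)$ is torsion-free. Then $W_\theta$ is the $k$-dual of $V_\theta$, and the homomorphism
\[\tau\colon A\to\prod_{\theta\in\Theta}\End_k(V_\theta)\]
is surjective with nilpotent kernel $\cJ$.
\end{Prop}
\begin{proof}
The form embeds $V_X$ in the dual of $W_X$, with cokernel the torsion subgroup of $C(X)$. So it is perfect after tensoring with $k$. Let $X=X(\theta)$ and $\eta=\eta_\theta$. Since $\langle w,v\eta\rangle=\langle\eta w,v\rangle$, the form restricts to a perfect pairing of $W_\theta$ with $V_\theta$.

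Let $a\in\eta A$ and $v\in A\eta$. Since $\eta kG_X\eta=k\eta$, there is $\lambda\in k$ with
\begin{equation}\label{eq:local}
av\in\lambda\eta+k[f_XMf_X\setminus G_X],\qquad\text{and then}\quad\langle a,v\rangle=\lambda\langle\eta,\eta\rangle.
\end{equation}
The pairing is perfect and $V_\theta\neq0$, so $\langle\eta,\eta\rangle$ is a unit. For $b\in A\eta$, it follows that $ba$ acts on $V_\theta$ by $v\mapsto\langle\eta,\eta\rangle^{-1}\langle a,v\rangle b$. These operators span $\End_k(V_\theta)$. Thus $A\eta_\theta A$ maps onto this factor.

Next we claim that
\begin{equation}\label{eq:triangular}
\eta_\theta V_\phi\neq0\implies \phi=\theta\ \text{ or }\ X(\phi)<X(\theta).
\end{equation}
If $Y=X(\phi)\nleq X$, then $G_XMf_Y$ misses $L_Y$, and so lies in $N_Y$. If $Y=X$ and $\phi\neq\theta$, then $\eta_\theta kG_X\eta_\phi=0$, and so $\eta_\theta A\eta_\phi\subseteq k[f_XMf_X\setminus G_X]$. In both cases $\eta_\theta V_\phi=0$.

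By~\eqref{eq:triangular} and induction on $X(\theta)$, the image of $\tau$ contains every factor. The kernel annihilates all simple $F_0M$-modules, so it lies in $\rad(F_0M)$ and is nilpotent.
\end{proof}

Under the hypothesis of Proposition~\ref{p:top}, lift idempotents~\cite[\S21]{Lam} to get orthogonal idempotents $e_\theta\in A$ such that $\tau(e_\theta)$ is a rank one idempotent of the factor $\End_k(V_\theta)$. For $\theta,\phi\in\Theta$, with $X=X(\theta)$ and $Y=X(\phi)$, put
\[D_{\phi\theta}=\eta_\phi\bigl(k\otimes D(Y,X)\bigr)\eta_\theta,\qquad r_{\phi\theta}=\max\{\rk\eta_\phi V_\theta,\ \rk\eta_\theta V_\phi\}.\]
The $k$-module $k\otimes D(Y,X)$ is the direct sum of the $D_{\phi\theta}$, each taken $d_\phi d_\theta$ times.

\begin{Prop}\label{p:arrows}
Suppose that each $k\otimes C(X)$ is torsion-free. Then
\[e_\phi(\cJ/\cJ^2)e_\theta\cong\Tor_1^A(W_\phi,V_\theta),\qquad D_{\phi\theta}\cong e_\phi(\cJ/\cJ^2)e_\theta\oplus k^{r_{\phi\theta}}.\]
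\end{Prop}
\begin{proof}
Let $e,f\in A$ be idempotents, and let $N\subseteq Ae$ and $N'\subseteq fA$ be submodules. Tensor $0\to N\to Ae\to Ae/N\to0$ with $fA/N'$. This identifies $\Tor_1^A(fA/N',Ae/N)$ with the kernel of $fN/N'N\to fAe/N'e$. Hence
\begin{equation}\label{eq:tor}
\Tor_1^A(fA/N',Ae/N)\cong(fN\cap N'e)/N'N.
\end{equation}
Applying this to $V_\theta\cong Ae_\theta/\cJ e_\theta$ and $W_\phi\cong e_\phi A/e_\phi\cJ$ gives the first isomorphism.

Now apply~\eqref{eq:tor} to the defining presentations of $V_\theta$ and $W_\phi$ as quotients of $A\eta_\theta$ and $\eta_\phi A$. We find that $\Tor_1^A(W_\phi,V_\theta)$ is the kernel of the natural map
\[D_{\phi\theta}\to\eta_\phi V_\theta\oplus W_\phi\eta_\theta.\]
Both components of this map are surjective, and $W_\phi\eta_\theta$ is dual to $\eta_\theta V_\phi$. If $\theta\neq\phi$, then at most one of the two summands is nonzero, by~\eqref{eq:triangular}. If $\theta=\phi$, then by~\eqref{eq:local} both components are the same surjection onto $\eta_\theta kG_X\eta_\theta\cong k$. In either case the image is free of rank $r_{\phi\theta}$, and so the kernel splits off.
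\end{proof}

\section{Bound quivers and exceptional primes}

We follow the conventions of~\cite{bands}. Quivers are finite, paths are composed from right to left, and $J$ is the ideal of $kQ$ generated by the arrows. An ideal $I$ is \emph{admissible} if $J^n\subseteq I\subseteq J^2$ for some $n\geq2$ and $kQ/I$ is projective over $k$. In this case $I$ is a $k$-module direct summand of $kQ$. So for every commutative $k$-algebra $k'$, the ideal $k'\otimes_kI$ of $k'Q$ is admissible, with quotient $k'\otimes_k(kQ/I)$. Morita equivalences of $k$-algebras are understood to be $k$-linear.

Let $Q(M)$ be the quiver with vertex set $\Theta$ and with $\rk D_{\phi\theta}-r_{\phi\theta}$ arrows from $\theta$ to $\phi$.

\begin{Thm}\label{t:criterion}
Let $k$ be a splitting ring for $M$. Then the following are equivalent.
\begin{enumerate}
\item $kM$ is Morita equivalent to $kQ/I$ for some quiver $Q$ and admissible ideal $I$.
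\item The dimension of $\rad(FM)$ and the number of arrows in the quiver of $FM$ are the same for all fields $F$ that are $k$-algebras.
\item Every exceptional prime of $M$ is a unit in $k$.
\end{enumerate}
When they hold, one can take $Q=Q(M)$.
\end{Thm}
\begin{proof}
Assume (1), and write $kM\cong\End(P)$ for a progenerator $P$ over $kQ/I$. Then $FM\cong\End(F\otimes_kP)$ is Morita equivalent to $FQ/(F\otimes_kI)$, so its quiver is $Q$. The module $P/PJ$ is projective over $k^{Q_0}$. If its components have ranks $m_v$, then $\dim FM/\rad(FM)=\sum_vm_v^2$. This proves (2).

Assume (2). Let $p$ be a prime that is not a unit in $k$, and let $F$ be a residue field of $k$ of characteristic $p$. Then $\sum n_\theta(F)^2=\sum n_\theta(F_0)^2$. By~\eqref{eq:ranks}, each $P_X$ has the same rank over $F$ as over $F_0$, and so $C(X)$ has no $p$-torsion. As $p$ was arbitrary, Propositions~\ref{p:top} and~\ref{p:arrows} apply.

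Since $A/\cJ$ is a product of matrix algebras over $k$, we have $\rad(FM)=F\otimes_k\cJ$. Hence the quiver of $FM$ has
\begin{equation}\label{eq:count}
\dim F\otimes_ke_\phi(\cJ/\cJ^2)e_\theta=\dim(F\otimes_kD_{\phi\theta})-r_{\phi\theta}
\end{equation}
arrows from $\theta$ to $\phi$, and likewise for $F_0$. Each number~\eqref{eq:count} is at least as large for $F$ as for $F_0$, and the totals agree. So $\dim F\otimes D(Y,X)=\dim F_0\otimes D(Y,X)$ for all $X,Y$, and $D(Y,X)$ has no $p$-torsion. This proves (3).

Assume (3). Then $k\otimes C(X)$ and $k\otimes D(Y,X)$ are free. By Proposition~\ref{p:arrows}, $e_\phi(\cJ/\cJ^2)e_\theta$ is free of rank $\rk D_{\phi\theta}-r_{\phi\theta}$. Put $e=\sum_\theta e_\theta$. We have $AeA+\cJ=A$ with $\cJ$ nilpotent, so $AeA=A$. Thus $A$ is Morita equivalent to $A_0=eAe$, which is free over $k$. The ideal $\cJ_0=e\cJ e$ satisfies $A_0/\cJ_0\cong k^\Theta$ and $\cJ_0^2=e\cJ^2e$.

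We finish as in~\cite[Theorem~4.4]{bands}. Define $\psi\colon kQ(M)\to A_0$ by sending the empty path at $\theta$ to $e_\theta$, and the arrows from $\theta$ to $\phi$ to elements of $e_\phi\cJ e_\theta$ that lift a basis of $e_\phi(\cJ/\cJ^2)e_\theta$. Then $\psi$ induces an isomorphism $kQ(M)/J^2\to A_0/\cJ_0^2$, so $\ker\psi\subseteq J^2$. Moreover, $\cJ_0^n=\psi(J^n)+\cJ_0^{n+1}$ for all $n\geq1$. As $\cJ_0$ is nilpotent, $\psi$ is onto and kills a power of $J$. So $\ker\psi$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Suppose that $\ZZ M$ is Morita equivalent to $\ZZ Q/I$. Then $FM$ has $|Q_0|$ simple modules for every algebraically closed field $F$. In characteristic $p$, Theorem~\ref{t:cmp} and Brauer's theorem show that this number is the total number of $p$-regular conjugacy classes of the $G_X$. Comparison with characteristic $0$ shows that $M$ is aperiodic. The first statement now follows from Theorem~\ref{t:criterion} with $k=\ZZ$.

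If $\ZZ M\cong\ZZ Q/I$, then moreover all simple $\mathbb QM$-modules are one-dimensional, so each $P_X$ has rank one. A $0/1$-matrix of rank one with no zero row or column has all entries $1$. Hence $M\in\pv{DA}$. Conversely, if $M\in\pv{DA}$, then each $V_X$ has rank one. In the proof of Theorem~\ref{t:criterion} the idempotent $1-e$ then lies in $\cJ$, so $e=1$ and $A_0=A$.
\end{proof}

Let $M\in\pv{DA}$. An element $m$ acts on $V_X\cong\ZZ$ as $1$ if $mf_X\in L_X$, and as $0$ otherwise. If $X\leq Y$, then $f_X\in Mf_YM$, so $f_Y$ cannot act as $0$. Together with~\eqref{eq:triangular}, this gives
\begin{equation}\label{eq:DA}
f_Yf_X\in L_X\iff X\leq Y.
\end{equation}
So $r_{YX}$ is $1$ if $X$ and $Y$ are comparable or equal, and is $0$ otherwise. For instance, by~\eqref{eq:count}, the quiver of $FT_H^1$ has $\dim F\otimes H$ arrows from $X$ to $Y$, in the notation of Example~\ref{e:TH}.

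For a semigroup $S\in\pv{DA}$, let $Q(S)$ be obtained from $Q(S^1)$ by deleting the vertex $\{1\}$.

\begin{Cor}\label{c:semigroup}
Let $S$ be a semigroup. Then $\ZZ S$ is a bound quiver algebra if and only if $S$ is connected, $S\in\pv{DA}$, and $S^1$ has no exceptional primes. In this case $\ZZ S\cong\ZZ Q(S)/I$ with $I$ admissible.
\end{Cor}
\begin{proof}
If $\ZZ S$ is a bound quiver algebra, then it has an identity, and $\ZZ S^1\cong\ZZ S\times\ZZ$ is a bound quiver algebra too. So the conditions are necessary by Theorem~C.

If they hold, then we have a presentation $\psi\colon\ZZ Q(S^1)\to\ZZ S^1$ as above. The ideal $\ZZ S$ is the annihilator of $V_{\{1\}}$, so it is spanned by the images of all paths except the empty path at $\{1\}$. Let $u$ be the identity of $\ZZ S$. Then $V_{\{1\}}$ and $W_{\{1\}}$ are isomorphic to $\ZZ S^1(1-u)$, and so are projective. By Proposition~\ref{p:arrows}, no arrow begins or ends at $\{1\}$. Thus $\psi$ restricts to the required presentation.
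\end{proof}

\section{The integral quiver presentations}\label{s:integral}

We now look for monoids with no exceptional primes. Say that $P_X$ is \emph{block diagonal} if any two of its rows are equal or have disjoint supports. Equivalently,
\begin{equation}\label{eq:block}
ab=a'b=a'b'=f_X\implies ab'=f_X\qquad(a,a'\in R_X,\ b,b'\in L_X).
\end{equation}
After permuting rows and columns, $P_X$ is then a direct sum of rectangular matrices of ones, and so $C(X)$ is free. Write $a\sim a'$ if $a,a'\in R_X$ index equal rows, and $b\sim b'$ if $b,b'\in L_X$ index equal columns. The left kernel of $P_X$ is spanned by the differences $a-a'$ with $a\sim a'$, and dually.

Assume that $P_X$ and $P_Y$ are block diagonal. Let $\equiv$ be the equivalence relation on $f_YMf_X\sqcup\{\ast\}$ generated by the following rules, in which $u\in f_YM\setminus R_Y$, $v\in Mf_X\setminus L_X$, $a\sim a'$ in $R_Y$, and $b\sim b'$ in $L_X$:
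\begin{enumerate}
\item[(E1)] $uv\equiv\ast$;
\item[(E2)] $av\equiv a'v$ and $ub\equiv ub'$;
\item[(E3)] $ab\equiv a'b$ if $ab'=a'b'$, and $ab\equiv ab'$ if $a'b=a'b'$.
\end{enumerate}
Let $\Pi(Y,X)$ be the set of classes other than that of $\ast$. Write $[m]\in\ZZ\Pi(Y,X)$ for the class of $m$, with $[m]=0$ if $m\equiv\ast$.

\begin{Lemma}\label{l:four}
The group $D(Y,X)$ is the quotient of $\ZZ\Pi(Y,X)$ by the elements
\begin{equation}\label{eq:four}
[ab]-[a'b]-[ab']+[a'b']\qquad(a\sim a'\text{ in }R_Y,\ b\sim b'\text{ in }L_X).
\end{equation}
\end{Lemma}
\begin{proof}
The group $N'_YN_X$ is spanned by the elements $uv$, $(a-a')v$, $u(b-b')$ and $(a-a')(b-b')$. The first three kinds impose (E1) and (E2). The last kind gives~\eqref{eq:four}, and (E3) records cases in which two of its four terms cancel.
\end{proof}

\begin{Thm}\label{t:three}
Let $M$ belong to $\pv{ER}$, $\pv{EL}$ or $\pv O$. Then each $P_X$ is block diagonal, and $D(Y,X)=\ZZ\Pi(Y,X)$ for all $X,Y\in\Lambda$. In particular, $M$ has no exceptional primes.
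\end{Thm}
\begin{proof}
Let $M\in\pv{ER}$, and suppose that $ab=a'b=f_X$ with $a,a'\in R_X$ and $b\in L_X$. Then $ba$ and $ba'$ are $\mathscr R$-equivalent idempotents, so they are equal. Hence $a=aba=aba'=a'$. Thus distinct rows have disjoint supports, $\sim$ is equality on each $R_X$, and~\eqref{eq:four} is zero. The case of $\pv{EL}$ is dual.

Let $M\in\pv O$, and let $E$ be its band of idempotents. Under the hypothesis of~\eqref{eq:block}, the element $b'a=(b'a')(ba)$ is a product of idempotents, so $b'ab'a=b'a$. Multiplying by $a'$ on the left and by $b$ on the right gives $ab'=f_X$. So each $P_X$ is block diagonal.

Now let $a\sim a'$ in $R_Y$ and $b\sim b'$ in $L_X$. Choose $c\in L_Y$ and $d\in R_X$ with $ac=a'c=f_Y$ and $db=db'=f_X$. Consider the idempotents
\[g=ca,\qquad g'=ca',\qquad h=bd,\qquad h'=b'd.\]
We have $gg'=g'$ and $g'g=g$, so $g$ and $g'$ generate the same ideal of $E$. The same holds for $h$ and $h'$. Recall that in a band, $x\in EyE$ if and only if $xyx=x$ (see~\cite[Proposition~2.2]{bands}). There are three cases.

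Suppose first that $g\in EhE$. Since $ag=a$ and $gc=c$, we have
\[(ah)c=a(ghg)c=agc=f_Y.\]
So $ah\in R_Y$, and $ah\sim a$ because both rows have a $1$ in column $c$. Also $hb=b=hb'$, so $(ah)b=(ah)b'$. By (E3), $ab\equiv ab'$. The same argument with $a',g'$ in place of $a,g$ gives $a'b\equiv a'b'$. Thus~\eqref{eq:four} is zero. The case $h\in EgE$ is dual.

Finally, suppose that neither containment holds. Since $gh$ is idempotent,
\[ab=aghb=(agh)(ghb).\]
If $agh\in R_Y$, then $a=aghm$ for some $m\in M$. This gives $g=ca=ghm$, whence $ghg=g$, a contradiction. So $agh\notin R_Y$, and dually $ghb\notin L_X$. By (E1), $ab\equiv\ast$. The argument applies equally with $a',g'$ in place of $a,g$, and with $b',h'$ in place of $b,h$. So all four terms of~\eqref{eq:four} are zero.
\end{proof}

We turn to $\pv{DA}$. Here $P_X$ is a single block, so all elements of $R_X$ are $\sim$-equivalent, and likewise for $L_X$. Also $aa'=a'$ for $a,a'\in R_X$, and $bb'=b$ for $b,b'\in L_X$.

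For incomparable $X$ and $Y$, let $\Pi'(Y,X)$ be the set of classes in $\Pi(Y,X)$ that do not meet $R_YL_X$. Let $\Gamma(Y,X)$ be the graph with vertex set $R_Y\sqcup L_X$ and the following edges, where $a,a'\in R_Y$ and $b,b'\in L_X$:
\begin{itemize}
\item $a$ is joined to $b$ if $ab\equiv\ast$;
\item $a$ is joined to $a'$ if $ab\equiv a'b$ for some $b$;
\item $b$ is joined to $b'$ if $ab\equiv ab'$ for some $a$.
\end{itemize}

\begin{Thm}\label{t:DA}
Let $M\in\pv{DA}$ and $X,Y\in\Lambda$.
\begin{enumerate}
\item If $X\leq Y$ or $Y\leq X$, then $D(Y,X)=\ZZ\Pi(Y,X)$.
\item If $X$ and $Y$ are incomparable and $T$ does not divide $M$, then
\[D(Y,X)\cong\ZZ\Pi'(Y,X)\oplus\widetilde H_0(\Gamma(Y,X)).\]
\end{enumerate}
\end{Thm}
\begin{proof}
Suppose that $X\leq Y$. By~\eqref{eq:DA}, $f_Yf_X\in L_X$. The product $a(f_Yf_X)=f_Yf_X$ does not depend on $a\in R_Y$. So (E3) gives $ab\equiv a'b$ for all $a,a'\in R_Y$ and $b\in L_X$, and~\eqref{eq:four} is zero. The case $Y\leq X$ is dual. This proves (1).

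For (2), we first prove the following claim.
\begin{equation}\label{eq:claim}
\text{If $a_0b_1\equiv a_1b_0\not\equiv\ast$, then this class contains $a_0b_0$ or $a_1b_1$.}
\end{equation}
Here $a_0,a_1\in R_Y$ and $b_0,b_1\in L_X$. Suppose that the claim fails. Then $a_0\neq a_1$ and $b_0\neq b_1$. Let $U$ be the semigroup generated by these four elements. A product involving both an $a_i$ and a $b_j$ lies in neither $X$ nor $Y$, as these classes are incomparable.

Define $\pi\colon U\to T$ by sending each generator to the element of $T$ with the same name. Send any other $w\in U$ to $c_1$ if $f_Ywf_X\equiv a_0b_1$, and to $c_0$ otherwise. We check that $\pi$ takes the value in $U$ of any word in the generators to its value in $T$. This is clear for words in the $a_i$ alone or in the $b_j$ alone. A word with a factor $b_ja_i$ has value $c_0$ in $T$. Its value $w=w_1b_ja_iw_2$ in $U$ satisfies
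\[f_Ywf_X=(f_Yw_1b_j)(a_iw_2f_X)\equiv\ast\]
by (E1) and incomparability, so $\pi(w)=c_0$. Any remaining word has value $a_ib_j$ in $U$ and $c_{i+j}$ in $T$, for some $i,j$, and $\pi(a_ib_j)=c_{i+j}$ by assumption. So $\pi$ is a surjective homomorphism. This contradiction proves~\eqref{eq:claim}.

By Lemma~\ref{l:four}, $D(Y,X)=\ZZ\Pi'(Y,X)\oplus D_0$, where $D_0$ is the quotient of $\ZZ[R_Y\times L_X]$ by
\begin{itemize}
\item the elements $(a,b)-(a',b)-(a,b')+(a',b')$;
\item the elements $(a,b)$ with $ab\equiv\ast$;
\item the elements $(a,b)-(a',b')$ with $ab\equiv a'b'\not\equiv\ast$.
\end{itemize}
The elements of the first kind generate the cycle group of the complete bipartite graph on $R_Y\sqcup L_X$. Factoring them out, by means of $(a,b)\mapsto a-b$, leaves the group $\Delta$ of elements of $\ZZ[R_Y\sqcup L_X]$ with coefficient sum $0$. So $D_0=\Delta/\Delta'$, where $\Delta'$ is generated by the $a-b$ with $ab\equiv\ast$ and the $(a-a')-(b-b')$ with $ab\equiv a'b'\not\equiv\ast$.

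The boundary of every edge of $\Gamma(Y,X)$ lies in $\Delta'$. Conversely, let $ab\equiv a'b'\not\equiv\ast$. By~\eqref{eq:claim} this class contains $ab'$ or $a'b$. In either case $a,a'$ are equal or adjacent, and so are $b,b'$. Thus $\Delta'$ is the group of boundaries, and $D_0\cong\widetilde H_0(\Gamma(Y,X))$.
\end{proof}

Consequently, if $M\in\pv{DA}$ and $T$ does not divide $M$, then $M$ has no exceptional primes, and the number of arrows from $X$ to $Y$ in $Q(M)$ is
\[\begin{cases}|\Pi(Y,X)|-1,&\text{if $X\leq Y$ or $Y\leq X$,}\\ |\Pi'(Y,X)|+|\pi_0(\Gamma(Y,X))|-1,&\text{otherwise.}\end{cases}\]

\begin{proof}[Proof of Theorem~A]
Since $T$ has no identity, it divides $S^1$ only if it divides $S$. So the first assertion follows from Theorem~\ref{t:DA}, Corollary~\ref{c:semigroup} and base change.

If $S\in\pv{DA}$ and $T$ does not divide $S$, then the same holds for each divisor $U$ of $S$. So $\ZZ U^1$ is a bound quiver algebra by Theorems~\ref{t:DA} and~C. Conversely, suppose that all the $\ZZ U^1$ are bound quiver algebras. Taking $U=S$ in Theorem~C gives $S\in\pv{DA}$. By Example~\ref{e:TH} and Theorem~C, no divisor of $S$ is isomorphic to $T$.
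\end{proof}

\begin{Rmk}
Connectedness can be read off from the same data. A semigroup $S\in\pv{DA}$ is connected if and only if the sets $\Pi(\{1\},X)$ and $\Pi(X,\{1\})$ for $S^1$ are singletons for all $X$. Indeed, put $e=e_{\{1\}}$. By Proposition~\ref{p:arrows} and Theorem~\ref{t:DA}(1), the condition says that $e(\cJ/\cJ^2)=0=(\cJ/\cJ^2)e$. This is necessary, as in the proof of Corollary~\ref{c:semigroup}. If it holds, then $e\cJ=0=\cJ e$ by nilpotency. Hence $e$ annihilates $\ZZ S$ on both sides, and $1-e$ is an identity for $\ZZ S$.
\end{Rmk}

\section{Pseudovarieties}

We now show that the three classes in Theorem~\ref{t:three} cannot be enlarged.

\begin{Thm}\label{t:converse}
Let $\pv V$ be a pseudovariety of monoids contained in none of $\pv{ER}$, $\pv{EL}$, $\pv O$. Then, for all but finitely many primes $p$, there is $M\in\pv V$ such that $p$ is exceptional for $M$ but does not divide the order of any subgroup of $M$.
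\end{Thm}
\begin{proof}
Two distinct $\mathscr R$-equivalent idempotents form a right zero semigroup $R$. So $R^1\in\pv V$ for the two-element right zero semigroup. Taking subdirect products, $R^1\in\pv V$ for every right zero semigroup $R$. Dually, $L^1\in\pv V$ for every left zero semigroup $L$. Since $\pv V\not\subseteq\pv O$, there is also a monoid $U\in\pv V$ generated by idempotents $a,b$ such that $ab$ is not idempotent.

\emph{Case 1: $ab\notin UbaU$.} Let $H=\ZZ/p$, and let $R=\{r_i\mid i\in H\}$ and $L=\{\ell_j\mid j\in H\}$ be a right zero and a left zero semigroup. Consider the submonoid of $U\times R^1\times L^1$ generated by
\[\alpha_i=(a,r_i,1),\qquad \beta_j=(b,1,\ell_j).\]
The last two coordinates of the value of a word determine whether letters $\alpha_i$ and $\beta_j$ occur. They also determine the last $\alpha_i$ and the first $\beta_j$. If both kinds of letter occur, then the first coordinate lies in $UbaU$ when the word has a factor $\beta_j\alpha_i$, and equals $ab$ otherwise. These data determine the value of the word under $\alpha_i\mapsto a_i$, $\beta_j\mapsto b_j$. So $T_H^1$ is a quotient of our submonoid. It is aperiodic, and $p$ is exceptional for it by Example~\ref{e:TH}.

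\emph{Case 2: $ab\in UbaU$.} Multiplying by $a$ on the left and $b$ on the right gives $ab=(ab)^r$ for some $r\geq2$. So $z=ab$ generates a nontrivial cyclic group $G$. Its identity $u$ satisfies $au=u=ub$. Put
\[x_0=y_0=u,\qquad x_1=ua,\qquad y_1=bu.\]
Then $x_iy_j=z^{ij}$. For $g\in G$ we have $x_s(y_jgx_i)y_t=z^{sj}gz^{it}$, so the element $y_jgx_i$ determines $g$, $i$ and $j$. Thus these elements form a Rees matrix semigroup over $G$ with sandwich matrix $(z^{ij})$.

Let $(n_{\lambda\mu})$ be an $m\times m$ matrix with entries in $\{0,1\}$ and with distinct columns. In $U^m$, let $\mathbf x_\lambda$ have $x_1$ in position $\lambda$ and $x_0$ elsewhere, and let $\mathbf y_\mu=(y_{n_{1\mu}},\ldots,y_{n_{m\mu}})$. The elements $\mathbf y_\mu\mathbf g\mathbf x_\lambda$ with $\mathbf g\in G^m$ form a Rees matrix semigroup over $G^m$. The product of the coordinates of $\mathbf x_\lambda\mathbf y_\mu$ is $z^{n_{\lambda\mu}}$. So the multiplication map $G^m\to G$ induces a homomorphism onto the Rees matrix semigroup $S$ over $G$ with sandwich matrix $(z^{n_{\lambda\mu}})$. Therefore $M=S^1\in\pv V$.

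Let $p$ be a prime not dividing $|G|$, and take $m=p+2$. Set $n_{\lambda\mu}=0$ if $\lambda=1$, $\mu=1$ or $\lambda=\mu$, and $n_{\lambda\mu}=1$ otherwise. Let $X=S$. Over an algebraically closed field of characteristic $0$ or $p$, the matrix $P_X$ is equivalent to the direct sum of the matrices $(\zeta^{n_{\lambda\mu}})$, where $\zeta$ runs over the $|G|$th roots of unity. The summand with $\zeta=1$ has rank one. For the others, subtracting the first row from the rest gives
\[\det(\zeta^{n_{\lambda\mu}})=(-1)^p\,p\,(\zeta-1)^{p+1}.\]
So the rank of $P_X$ drops in characteristic $p$, and $C(X)$ has $p$-torsion.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $\pv V$ is contained in $\pv{ER}$, $\pv{EL}$ or $\pv O$, then its members have no exceptional primes by Theorem~\ref{t:three}. Otherwise, by Theorem~\ref{t:converse}, some $M\in\pv V$ has an exceptional prime that is not a unit in $k_M$. So (3) follows from Theorem~\ref{t:criterion}. Parts (2) and (1) follow from Theorem~C, using $\pv{DA}\cap\pv{ER}=\pv R$ and $\pv{DA}\cap\pv{EL}=\pv L$ for (1).
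\end{proof}

\section{Relations for band algebras}

Let $B$ be a band with identity; a connected band without one is covered by adjoining an identity. Write $\sigma(b)\in\Lambda$ for the $\mathscr J$-class of $b$. We use that $\sigma(ab)=\sigma(a)\wedge\sigma(b)$, and that $aba=a$ whenever $\sigma(a)\leq\sigma(b)$~\cite[Section~2]{bands}. The modules $V_X$ and $W_X$ have rank one, with $b$ acting as $1$ if $\sigma(b)\geq X$ and as $0$ otherwise.

Let $\ZZ L_Z$ denote the module $\ZZ Bf_Z/\ZZ[Bf_Z\setminus L_Z]$, and define $\ZZ R_Z$ dually. Over a field, the next lemma is an instance of the quasi-heredity of regular monoid algebras~\cite{Putcha}. We include a proof over $\ZZ$.

\begin{Lemma}\label{l:standard}
The group $\Tor_n^{\ZZ B}(\ZZ R_Y,\ZZ L_Z)$ is $\ZZ$ if $n=0$ and $Y=Z$, and is $0$ otherwise.
\end{Lemma}
\begin{proof}
For $a\in R_Y$ and $b\in L_Z$, we have $a\otimes b=a\otimes a\cdot b=a\cdot b\otimes b$. This vanishes unless $Y=Z$. If $Y=Z$, it equals $f_Z\otimes f_Z$, which has infinite order because of the form $\langle\ ,\ \rangle$. This settles $n=0$.

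Put $N=Bf_Z\setminus L_Z$. The group $\ZZ R_Y\otimes_{\ZZ B}\ZZ N$ is generated by the elements $f_Y\otimes d$ with $d\in f_YB\cap N$. Such an element equals $f_Y\cdot d\otimes d$, so it is zero unless $d\in R_Y$. The remaining generators map to distinct basis elements of $\ZZ R_Y\otimes_{\ZZ B}\ZZ Bf_Z\subseteq\ZZ R_Y$. As $\ZZ Bf_Z$ is projective, $\Tor_1$ vanishes.

By Green's lemma, $\ZZ N$ has a filtration whose factors are modules $\ZZ L_{Z'}$ with $Z'<Z$. The case $n\geq2$ follows by dimension shifting and induction on $Z$.
\end{proof}

Let $\Omega_q(X)$ be the free abelian group on the chains
\[\rho=(b_0B\subsetneq\cdots\subsetneq b_qB)\qquad\text{with all }\sigma(b_i)\geq X.\]
We call $b_qB$ the \emph{top} of $\rho$. An element $b\in B$ acts by left multiplication if $\sigma(b)\geq X$ and the resulting chain is strict, and acts as $0$ otherwise. With the simplicial differential, $\Omega_\bullet(X)$ is a resolution of $V_X$, because the poset in question has the greatest element $B$. Dually, chains of principal left ideals give a resolution $\Omega'_\bullet(Y)$ of $W_Y$. Resolutions of this kind appear in~\cite{MSS,topology}. They need not be projective, so we use both at once and put
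\[K_\bullet(Y,X)=\Omega'_\bullet(Y)\otimes_{\ZZ B}\Omega_\bullet(X).\]

Suppose that $\lambda$ has top $Ba$ and $\rho$ has top $bB$, and put $Z=\sigma(ab)$. Since $\lambda a=\lambda$, $b\rho=\rho$ and $ab=(abf_Z)(f_Zab)$, we have
\begin{equation}\label{eq:normal}
\lambda\otimes\rho=\lambda(abf_Z)\otimes(f_Zab)\rho.
\end{equation}
The right-hand side is either zero or a tensor of chains with tops $Bf_Z$ and $f_ZB$.

\begin{Thm}\label{t:relations}
The complex $K_\bullet(Y,X)$ has a basis consisting of the tensors $\lambda\otimes\rho$ in which $\lambda$ has top $Bf_Z$ and $\rho$ has top $f_ZB$, for some $Z\geq X,Y$. Its differential is
\[d(\lambda\otimes\rho)=d\lambda\otimes\rho+(-1)^{\deg\lambda}\lambda\otimes d\rho,\]
rewritten by means of~\eqref{eq:normal}. For all $n\geq0$ and all fields $F$,
\begin{align*}
\Tor_n^{\ZZ B}(W_Y,V_X)&\cong H_n(K_\bullet(Y,X)),\\
\dim\Ext^n_{FB}(F\otimes V_X,F\otimes V_Y)&=\dim H_n(F\otimes K_\bullet(Y,X)).
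\end{align*}
In particular, if $\ZZ B\cong\ZZ Q(B)/I$ is the presentation constructed above and $\varepsilon_X$ is the empty path at $X$, then
\[\varepsilon_Y\bigl(I/(IJ+JI)\bigr)\varepsilon_X\cong H_2(K_\bullet(Y,X)).\]
\end{Thm}
\begin{proof}
Filter $\Omega_q(X)$ according to the class $Z=\sigma(b_q)$ of the top. If $\sigma(b)\ngeq Z$, then $b$ lowers this class or kills the chain. If $\sigma(b)\geq Z$, then left multiplication by $b$ is an isomorphism of right $B$-sets $b_qB\to bb_qB$, whose inverse is left multiplication by $b_q$.

Each $\mathscr R$-class in $Z$ contains exactly one element of $L_Z$. So a chain whose top has class $Z$ is uniquely of the form $\ell\rho$, where $\ell\in L_Z$ and $\rho$ has top $f_ZB$. Therefore $\Omega_q(X)$ has a filtration with one factor $\ZZ L_Z$ for each such $\rho$. The dual statement holds for $\Omega'_p(Y)$.

By Lemma~\ref{l:standard}, $\Tor_n^{\ZZ B}(\Omega'_p(Y),\Omega_q(X))=0$ for $n>0$. So the tensor product of the two resolutions computes $\Tor^{\ZZ B}_\bullet(W_Y,V_X)$. The lemma also shows that $\Omega'_p(Y)\otimes_{\ZZ B}\Omega_q(X)$ is free abelian, of rank equal to the number of tensors of bidegree $(p,q)$ listed in the statement. These tensors generate it by~\eqref{eq:normal}, so they form a basis.

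The same proof works over $F$, where $\Ext^n_{FB}(F\otimes V_X,F\otimes V_Y)$ is dual to $\Tor_n^{FB}(F\otimes W_Y,F\otimes V_X)$. The last assertion follows from the isomorphism
\[\Tor_2^{\ZZ Q/I}\bigl(\varepsilon_Y(\ZZ Q/J),(\ZZ Q/J)\varepsilon_X\bigr)\cong\varepsilon_Y\bigl(I/(IJ+JI)\bigr)\varepsilon_X,\]
which holds for every admissible ideal $I$ by~\cite[Theorem~4.2]{bands}.
\end{proof}

\begin{Example}
Let $B=\{1,a,b,ab,ba\}$ be the $2\times2$ rectangular band with an identity adjoined, and let $X$ be its minimal ideal. Then $K_\bullet(X,X)$ has ranks $2,4,4$ in degrees $0,1,2$. We have $H_0=\ZZ$, and $H_1=0$ because $Q(B)$ has no loops. Hence $H_2\cong\ZZ$. This agrees with the single relation for this band found by hand in~\cite[Section~5]{bands}.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Almeida}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World Scientific, 1994.

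\bibitem{AMSV}
J.~Almeida, S.~Margolis, B.~Steinberg and M.~Volkov, \emph{Representation theory of finite semigroups, semigroup radicals and formal language theory}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1429--1461.

\bibitem{BHR}
P.~Bidigare, P.~Hanlon and D.~Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{Brown}
K.~S. Brown, \emph{Semigroup and ring theoretical methods in probability}, Fields Inst. Commun. \textbf{40}, Amer. Math. Soc., 2004, 3--26.

\bibitem{Lam}
T.~Y. Lam, \emph{A first course in noncommutative rings}, Graduate Texts in Mathematics 131, Springer.

\bibitem{MSS}
S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Combinatorial topology and the global dimension of algebras arising in combinatorics}, J. Eur. Math. Soc. \textbf{17} (2015), 3037--3080.

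\bibitem{DO}
S.~Margolis and B.~Steinberg, \emph{Quivers of monoids with basic algebras}, Compos. Math. \textbf{148} (2012), 1516--1560.

\bibitem{ER}
S.~Margolis and B.~Steinberg, \emph{Projective indecomposable modules and quivers for monoid algebras}, arXiv:1706.05425.

\bibitem{Putcha}
M.~S. Putcha, \emph{Complex representations of finite monoids. II. Highest weight categories and quivers}, J. Algebra \textbf{205} (1998), 53--76.

\bibitem{Saliola}
F.~V. Saliola, \emph{The quiver of the semigroup algebra of a left regular band}, Internat. J. Algebra Comput. \textbf{17} (2007), 1593--1610.

\bibitem{repbook}
B.~Steinberg, \emph{Representation theory of finite monoids}, Universitext, Springer, 2016.

\bibitem{topology}
B.~Steinberg, \emph{Topology and monoid representations I: Foundations}, arXiv:2306.16379.

\bibitem{bands}
B.~Steinberg, \emph{Quiver presentations for band algebras are defined over the integers}, arXiv:2601.06587.

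\bibitem{Rtriv}
B.~Steinberg, \emph{Integral quiver presentations for $\mathscr R$-trivial semigroup algebras}, arXiv:2609.15874.

\end{thebibliography}

\end{document}
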